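\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newcommand{\UL}{\mathrm{U}(1)_\mathrm{L}}

\title{Observable gravitational waves from lepton number breaking in the renormalizable Majoron model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Majoron model with an extended inverse seesaw can source gravitational waves visible at LISA without higher-dimensional operators, additional scalars or new gauge bosons. Loops of the heavy neutrinos turn the singlet quartic coupling negative near the origin and create the broken vacuum at larger field values. This requires both Majorana Yukawa matrices: if one vanishes, neutrino loops cannot generate a barrier at any temperature. We bound the bounce action from both sides and obtain the parameters of the transition analytically. With no new coupling above $0.43$, we find a strength $\alpha\sim10^4$ and a peak $h^2\Omega_\mathrm{GW}\simeq10^{-11}$ near $3$~mHz. Neutrino data are reproduced, the Majoron is ultralight, the invisible Higgs width is negligible, and the vacuum is long-lived with no new physics below the Planck scale. The main cost is a finely tuned singlet mass parameter.
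\end{abstract}

\section{Introduction}
\label{sec:intro}

The LISA mission will open the millihertz band to searches for a stochastic gravitational wave background (SGWB). A first-order phase transition (FOPT) near the TeV scale is one of its main cosmological targets \cite{LISA19,LISA24}. Since the Standard Model (SM) has no such transition, a signal would point to new physics, possibly too weakly coupled to be seen at colliders.

The origin of neutrino masses is a natural place to look. In Majoron models \cite{CMP,GGV} a complex singlet $\sigma$ breaks a global lepton number symmetry $\UL$ and leaves a light pseudo-Goldstone boson $J$. The resulting transition has been studied many times \cite{Cline,Imtiaz,Addazi19,DiBari21}. For a light Majoron, invisible Higgs decays limit the Higgs portal, and the minimal renormalizable models have been found to give no detectable signal.

The closest work to ours is that of Addazi \emph{et al.}~\cite{Addazi23}. Their scan of the renormalizable (4D) extended inverse seesaw (EIS) model found only transitions of strength $\alpha<10^{-4}$ and inverse duration $\beta/H>10^5$. They reached LISA sensitivity, with $\alpha\sim0.1$, by adding dimension-6 operators suppressed by the seesaw scale $\Lambda\geq10$~TeV. These operators act as quartic couplings of order $0.1$ to $1$, which requires Wilson coefficients of order $20$ or more. Other routes to a signal also enlarge the theory, with extra scalars \cite{DiBari21,DiBari23,Borah} or by gauging the symmetry \cite{Goncalves}. Most recently, Benincasa and M\"u\"ursepp \cite{Benincasa} used a dimension-6 operator for the analogous Peccei--Quinn transition and proposed completions for it, one of them modelled on the type-I seesaw.

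In this article we show that the 4D EIS model needs none of these additions. We use two known ideas. The first is that fermions with mixed masses can induce a barrier. This was developed for the electroweak transition, with Yukawa couplings above one \cite{Carena,Davoudiasl,Egana,Angelescu,Cao}, and our two-by-two mass matrix and its leading sextic term appear in Ref.~\cite{Cao}. The second is that a supercooled transition can be governed by a thermal mass and a negative quartic \cite{Witten,DelleRose}, and can be ended by a small negative mass term \cite{Dutka}. What is new here is that the seesaw neutrinos supply all the ingredients at weak coupling, so that the model remains valid up to the Planck scale. We also give a necessary condition for the mechanism and an analytic solution of the transition.

Our statements on the shape of the potential and on the bounce action are proved for the one-loop effective potential specified below. Higher orders, the nucleation prefactor and the dynamics after nucleation are estimated by standard methods, and the spectrum is taken from published fits. No scan or simulation is used.

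Section~\ref{sec:stage} identifies the Majoron models in which neutrino loops cannot produce a barrier. Section~\ref{sec:model} defines our scenario and determines its vacuum. Section~\ref{sec:thermal} treats the transition and the spectrum. Benchmarks and their limitations are discussed in Sec.~\ref{sec:results}, and Sec.~\ref{sec:concl} concludes.

\section{Setting the stage: When can neutrinos raise a barrier?}
\label{sec:stage}

The EIS model adds three families of singlet Weyl fermions $\nu_\mathrm{R}$ and $S$, with lepton numbers $1$ and $-1$, and the scalar $\sigma$, with lepton number $2$. Its renormalizable Lagrangian is
\begin{equation}
\begin{aligned}
-\mathcal L={}&\Big[\overline L\,\bm{y_\nu}\tilde H\nu_\mathrm{R}
+\tfrac12\sigma^*\,\nu_\mathrm{R}^T\bm{y'_\sigma}\nu_\mathrm{R}
+\tfrac12\sigma\,S^T\bm{y_\sigma}S+\nu_\mathrm{R}^T\bm\Lambda S+\mathrm{h.c.}\Big]\\
&+V_\mathrm{SM}(H)+\mu_\sigma^2|\sigma|^2+\lambda_\sigma|\sigma|^4+\lambda_{\sigma h}|H|^2|\sigma|^2
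+\tfrac12\mu_b^2(\sigma^2+\sigma^{*2})\,.
\end{aligned}
\label{eq:L}
\end{equation}
The last term gives the Majoron a mass $m_J^2=-2\mu_b^2$. Throughout, $\bm{y_\nu}$, $\lambda_{\sigma h}$ and $\mu_b^2$ are small enough to play no role in the transition, as we check in Secs.~\ref{sec:inv} and \ref{sec:cosmo}.

In the background $\sigma=\phi/\sqrt2$, the singlet mass matrix and its one-loop contribution to the potential are
\begin{equation}
\mathcal M=\begin{pmatrix}\phi\,\bm{y'_\sigma}/\sqrt2&\bm\Lambda\\ \bm\Lambda^T&\phi\,\bm{y_\sigma}/\sqrt2\end{pmatrix},
\qquad
V_F=-T\sum_n\int\frac{d^3p}{(2\pi)^3}\ln\det\left(P^2+\mathcal M^\dagger\mathcal M\right),
\label{eq:VF}
\end{equation}
where $P^2=p^2+(2n+1)^2\pi^2T^2$.

Ref.~\cite{Addazi23} set $\bm{y'_\sigma}\to0$ for convenience. \emph{With this choice neutrino loops cannot generate a barrier, for any flavour structure and at any temperature.} To prove this, take the Schur complement of the upper left block of $P^2+\mathcal M^\dagger\mathcal M$ and use $1-B(P^2+B^\dagger B)^{-1}B^\dagger=P^2(P^2+BB^\dagger)^{-1}$ with $B=\bm\Lambda^T$. The result is
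\begin{equation}
\begin{gathered}
\det(P^2+\mathcal M^\dagger\mathcal M)=\det(P^2+\bm\Lambda^*\bm\Lambda^T)\,\det(\mathcal A+\phi^2\mathcal B)\,,\\
\mathcal A=P^2+\bm\Lambda^\dagger\bm\Lambda\,,\qquad
\mathcal B=\tfrac12P^2\,\bm{y_\sigma}^\dagger(P^2+\bm\Lambda^T\bm\Lambda^*)^{-1}\bm{y_\sigma}\,.
\end{gathered}
\end{equation}
Since $\mathcal A>0$ and $\mathcal B\geq0$, the eigenvalues $r_k$ of $\mathcal A^{-1}\mathcal B$ are non-negative. They fall as $1/P^2$, so the following sum-integral converges:
\begin{equation}
\frac{\partial^3V_F}{\partial(\phi^2)^3}=-2T\sum_n\int\frac{d^3p}{(2\pi)^3}\sum_k\frac{r_k^3}{(1+r_k\phi^2)^3}\leq0\,.
\label{eq:nogo}
\end{equation}
The tree-level potential, the counterterms and the leading scalar thermal masses add only a quadratic polynomial in $\phi^2$. The slope $\partial V/\partial\phi^2$ is therefore concave in $\phi^2$. Two isolated minima would require it to be positive, then negative, then positive again, which a concave function cannot be.

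The same proof applies to $\bm{y_\sigma}=0$, and to the type-I seesaw, which is the case $\bm\Lambda=0$. In all these models, at negligible portal, a barrier can come only from the small cubic term of the scalar loops. This agrees with the weak signals of Refs.~\cite{DiBari21,Addazi23}. From now on we keep both Majorana Yukawa matrices.

\section{The 4D Majoron model}
\label{sec:model}

\subsection{The neutrino sector}
\label{sec:nu}

We choose
\begin{equation}
\bm\Lambda=\mathrm{diag}(\Lambda_1,\Lambda_2,\Lambda)\,,\qquad
\bm{y_\sigma}=\bm{y'_\sigma}=\sqrt2\begin{pmatrix}Y_1&0&0\\0&0&Y\\0&Y&0\end{pmatrix}.
\label{eq:texture}
\end{equation}
The zeros are protected by a family $\mathrm U(1)$ with charge $+1$ for $\nu_{\mathrm R2},S_3$ and $-1$ for $\nu_{\mathrm R3},S_2$. The equality of the two matrices is protected by the exchange $\nu_\mathrm{R}\leftrightarrow S$, $\sigma\leftrightarrow\sigma^*$. Both symmetries are broken only by $\bm{y_\nu}$.

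We take $\Lambda_1$ nonzero but negligible, say $1$~MeV, which is technically natural. The entry $\Lambda_2$ is not protected, and we set its on-shell value to zero. The first family then gives two Majorana states of mass $M_1=Y_1\phi$. The other two families give two Dirac states, whose mass matrix is
$\big(\begin{smallmatrix}0&Y\phi\\Y\phi&\Lambda\end{smallmatrix}\big)$. Their masses are
\begin{equation}
M_-=\Lambda x\,,\qquad M_+=\Lambda(1+x)\,,\qquad z\equiv\frac{Y^2\phi^2}{\Lambda^2}=x(1+x)\,,\qquad x\geq0\,.
\label{eq:masses}
\end{equation}
Both grow with $\phi$, so the thermal effects of these states always favour the symmetric phase.

With $\bm{M_D}=v_h\bm{y_\nu}/\sqrt2$ and $\phi=v_\sigma$, the light neutrino mass matrix is
\begin{equation}
\bm{m_\nu}=-\frac1{v_\sigma}\bm{M_D}\begin{pmatrix}1/Y_1&0&0\\0&0&1/Y\\0&1/Y&0\end{pmatrix}\bm{M_D}^T\,.
\label{eq:mnu}
\end{equation}
The central matrix is invertible. Any light spectrum and mixing matrix can therefore be obtained by a choice of $\bm{y_\nu}$ \cite{CasasIbarra}. For $Yv_\sigma\lesssim10$~TeV the typical entries are a few times $10^{-6}$ or smaller.

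\subsection{The scalar potential}
\label{sec:pot}

We work at small $Y$, with the power counting
\begin{equation}
\lambda_\sigma\sim Y_1^2\sim\frac{Y^4}{16\pi^2}\,.
\label{eq:counting}
\end{equation}
Only the loops of the two Dirac states then compete with the tree-level potential at $T=0$. In the $\overline{\mathrm{MS}}$ scheme at the scale $\Lambda$, and using $M_+^4+M_-^4=\Lambda^4(1+4z+2z^2)$, they give
\begin{equation}
-\frac1{16\pi^2}\sum_\pm M_\pm^4\Big(\ln\frac{M_\pm^2}{\Lambda^2}-\frac32\Big)
=\frac{\Lambda^4}{16\pi^2}\Big[\frac32+4z-2z^2+U(z)\Big],
\end{equation}
where
\begin{equation}
U(z)=2z+5z^2-2(1+x)^4\ln(1+x)-2x^4\ln x=\tfrac43z^3+\mathcal O(z^4\ln z)\,.
\label{eq:U}
\end{equation}
Dropping a constant, the zero-temperature potential is
\begin{equation}
V_0=-\frac{m_0^2}2\phi^2-\frac\lambda4\phi^4+\frac{\Lambda^4}{16\pi^2}U(z)
=\frac{\Lambda^4}{16\pi^2}\left[U(z)-\kappa z^2-\rho z\right],
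\label{eq:V0}
\end{equation}
with
\begin{equation}
m_0^2=-\mu_\sigma^2-\frac{Y^2\Lambda^2}{2\pi^2}\,,\qquad
\lambda=\frac{Y^4}{2\pi^2}-\lambda_\sigma\equiv\frac{\kappa Y^4}{4\pi^2}\,,\qquad
\rho=\frac{8\pi^2m_0^2}{Y^2\Lambda^2}\,.
\label{eq:match}
\end{equation}
For $0<\kappa<2$ and $m_0^2>0$, the tree-level potential is an ordinary Mexican hat. The negative quartic and the positive sextic in Eq.~\eqref{eq:V0} both come from the neutrinos.

The global shape of $V_0$ follows from one identity, derived in Appendix~\ref{app:U}. With $u=1+2x=\sqrt{1+4z}$,
\begin{equation}
U'''(z)=\frac{4(u^2-1)}{u^5}\left[3\ln\frac{u+1}{u-1}+\frac{2u}{u^2-1}-4u\right].
\label{eq:U3}
\end{equation}
Each term in the bracket decreases for $u>1$, and their sum runs from $+\infty$ to $-\infty$. Hence $U'''$ has exactly one zero for $z>0$, and $U'$ is first convex and then concave.

Define $\kappa_\mathrm{max}=U'(2)/4=4-\frac{16}3\ln2\simeq0.303$. \emph{For $0<\kappa<\kappa_\mathrm{max}$ and $0<\rho<4(\kappa_\mathrm{max}-\kappa)$, the potential has exactly one minimum at $z_v>0$, with $z_v<2$, followed by exactly one maximum, at $z_b>2$.} Indeed, the slope $U'-2\kappa z-\rho$ is negative at $z=0$ and positive at $z=2$. It is negative again at large $z$, where $U'\simeq-4z\ln z$. By Rolle's theorem it has at most three zeros, counted with multiplicity. Each of the intervals $(0,2)$ and $(2,\infty)$ contains an odd number of them, and so each contains exactly one.

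We shall also need
\begin{equation}
0\leq U(z)\leq\tfrac{16}3z^3\qquad\text{for }0\leq z\leq2\,.
\label{eq:Ubound}
\end{equation}
For the lower bound, note that $U$, $U'$ and $U''$ vanish at the origin. Thus $U'$ is positive where it is convex. It remains positive up to $z=2$ by concavity, since $U'(2)>0$. For the upper bound, the inequality $(u^2-1)\ln\frac{u+1}{u-1}\leq2u$ gives $U'''\leq4(12u-4u^3)/u^5\leq32$.

Below we have $\rho<10^{-6}$, so that $\kappa=U'(z_v)/(2z_v)$ to high accuracy. We place the vacuum at $x=0.1$, that is $z_v=0.11$. Appendix~\ref{app:U} then gives
\begin{equation}
\kappa=0.2256\,,\quad v_\sigma=0.332\,\frac\Lambda Y\,,\quad m_{h_2}=0.0328\,Y\Lambda\,,\quad
\Delta V\equiv-V_0(v_\sigma)=5.42\times10^{-6}\Lambda^4\,,
\label{eq:vac}
\end{equation}
where $h_2$ is the radial mode of $\sigma$. Decay through the outer barrier at $z_b$ is examined in Sec.~\ref{sec:life}.

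\subsection{Invisible Higgs decays}
\label{sec:inv}

The coupling of the Higgs boson $h_1$ to two Majorons is fixed by symmetry \cite{Joshipura}. If $\sigma$ enters the potential only through $|\sigma|^2$ and the soft term, then $\partial_J^2V=\phi^{-1}\partial_\phi V-2\mu_b^2$ at $J=0$. Differentiating along $h_1$ at the vacuum gives\footnote{This identity also holds in the presence of $\UL$-invariant dimension-6 terms in the potential. The branching ratio is therefore not an input independent of $\alpha_h$ and $v_\sigma$. It appears to be one in Ref.~\cite{Addazi23} because the term proportional to $\sin\alpha_h$ in their Eq.~(3.14) carries an extra factor of $v_h$.}
\begin{equation}
\lambda_{JJh_1}=\frac{m_{h_1}^2\sin\alpha_h}{v_\sigma}\,,\qquad
\sin\alpha_h\simeq\frac{\lambda_{\sigma h}v_hv_\sigma}{m_{h_1}^2-m_{h_2}^2}\,,
\end{equation}
where $\alpha_h$ is the scalar mixing angle. With $\Gamma(h_1\to JJ)=\lambda_{JJh_1}^2/(32\pi m_{h_1})$ and a SM width of $4.07$~MeV,
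\begin{equation}
\mathrm{Br}(h_1\to JJ)\simeq1.2\times10^3\,\lambda_{\sigma h}^2\left(\frac{m_{h_1}^2}{m_{h_1}^2-m_{h_2}^2}\right)^2 .
\end{equation}
Our mechanism does not use the portal, and we take $|\lambda_{\sigma h}|\lesssim10^{-9}$. This is radiatively stable, since loops induce only $\lambda_{\sigma h}\sim y_\nu^2Y^2/16\pi^2$ up to logarithms. At our benchmarks the branching ratio is then below $10^{-14}$. The portal is also negligible in the thermal mass of $\sigma$, so the transition involves the single field $\phi$.

\section{Thermal effective potential and Gravitational Waves}
\label{sec:thermal}

\subsection{The potential at finite temperature}

The free energy of one fermionic degree of freedom is $F(M)=-T\int\frac{d^3p}{(2\pi)^3}\ln(1+e^{-E/T})$, with $E^2=p^2+M^2$ \cite{Quiros}. It is negative, with $F(0)=-7\pi^2T^4/720$, and
\begin{equation}
\frac{\partial F}{\partial M^2}=\frac{I(M)}2\,,\qquad
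I(M)=\int\frac{d^3p}{(2\pi)^3}\frac1{E\,(e^{E/T}+1)}\,.
\label{eq:I}
\end{equation}
The function $I$ is positive and decreasing. It satisfies $I(0)=T^2/24$ and $I(M)\leq MT K_1(M/T)/(2\pi^2)$.

We keep the two Dirac states exactly. The four degrees of freedom of the first family contribute $Y_1^2T^2\phi^2/12$. The two scalars, whose squared masses contain $-3\lambda\phi^2$ and $-\lambda\phi^2$, contribute $-\lambda T^2\phi^2/6$. The effective potential is thus
\begin{equation}
V(\phi,T)=\frac{m^2(T)}2\phi^2-\frac\lambda4\phi^4+\frac{\Lambda^4}{16\pi^2}U(z)+W(\phi,T)\,,
\label{eq:VT}
\end{equation}
where
\begin{equation}
m^2(T)=c\,T^2-m_0^2\,,\qquad c=\frac{Y_1^2}6-\frac\lambda3\,,\qquad
W=4\left[F(M_-)-F(0)+F(M_+)-F(\Lambda)\right].
\label{eq:c}
\end{equation}
We choose $Y_1$ so that $c>0$. The quadratic form of the light-field terms fails only for $Y_1\phi\gtrsim T$. There those terms are smaller than the quartic one by a factor of order $\lambda$.

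By Eqs.~\eqref{eq:masses} and \eqref{eq:I}, $W$ is non-negative and increases with $\phi$. The origin is therefore a local minimum for all $T>T_0=m_0/\sqrt c$. On the other hand, $W\leq8|F(0)|$, so that
\begin{equation}
V(v_\sigma,T)\leq-\Delta V+\tfrac12cT^2v_\sigma^2+0.77\,T^4 .
\end{equation}
With Eq.~\eqref{eq:vac}, the right-hand side is negative for $T\leq\Lambda/25$ and $c\leq Y^2/100$. Throughout the range $T_0<T\leq\Lambda/25$ the symmetric phase is thus metastable, with a barrier separating it from a deeper broken phase. The transition is of first order.

\subsection{Bubble nucleation}
\label{sec:nucl}

Let $\mathcal K=\int d^3r\,\frac12(\nabla\phi)^2$ and $\mathcal P=\int d^3r\,V(\phi,T)$. The theorem of Coleman, Glaser and Martin \cite{CGM} characterizes the least action of a bounce as
\begin{equation}
S_3[V]=\inf_{\mathcal P<0}\ \frac{2\,\mathcal K^{3/2}}{3\sqrt3\,(-\mathcal P)^{1/2}}\,.
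\label{eq:CGM}
\end{equation}
The quantity being minimized is the maximum of the action over dilations of the profile. For the transition to our vacuum we may restrict to $0\leq\phi\leq v_\sigma$. This is because $V$ increases between $v_\sigma$ and the outer barrier, so that truncating a profile at $v_\sigma$ lowers both $\mathcal K$ and $\mathcal P$.

For the potential $\frac12m^2\phi^2-\frac14\lambda\phi^4$ the infimum is known \cite{Brezin,Linde}. It equals $Am/\lambda$ with $A=18.897$, and it is attained by a profile whose largest value is $4.34\,m/\sqrt\lambda$.

\emph{For the full potential \eqref{eq:VT} and $T>T_0$, the action obeys}
\begin{equation}
\frac{A\,m(T)}\lambda\;\leq\;S_3\;\leq\;\frac{A\,m(T)}\lambda\,\frac{\sqrt{1+\epsilon_2}}{1-\epsilon_4}\,,
\label{eq:bounds}
\end{equation}
\emph{where}
\begin{equation}
\epsilon_2=\frac{4Y^2\Lambda TK_1(\Lambda/T)}{\pi^2m^2}\,,\qquad
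\epsilon_4=\frac{4\pi^2}{3\kappa}\frac{T^2}{\Lambda^2}+\frac{16z_0}{3\kappa}\,,\qquad
z_0=\frac{25Y^2m^2}{\lambda\Lambda^2}\,.
\end{equation}
\emph{The lower bound needs no further assumption. The upper bound holds when $z_0\leq z_v$ and $\epsilon_2,\epsilon_4\leq0.1$.}

The lower bound follows from $U\geq0$ and $W\geq0$. Dropping these terms lowers $\mathcal P$ for every profile, and hence lowers the infimum \eqref{eq:CGM}.

For the upper bound, Eq.~\eqref{eq:masses} gives $M_-\leq Y^2\phi^2/\Lambda$ and $M_+^2-\Lambda^2\leq2Y^2\phi^2$. Since $F$ is concave in $M^2$,
\begin{equation}
W\leq\frac{Y^4T^2}{12\Lambda^2}\phi^4+4Y^2I(\Lambda)\,\phi^2 .
\end{equation}
For $\phi\leq5m/\sqrt\lambda$, that is $z\leq z_0$, Eq.~\eqref{eq:Ubound} also gives $U\leq\frac{16}3z_0z^2$. In this range we therefore have
\begin{equation}
V\leq\tfrac12m^2(1+\epsilon_2)\phi^2-\tfrac14\lambda(1-\epsilon_4)\phi^4 .
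\end{equation}
The bounce of the right-hand side stays inside the range, because $4.34\sqrt{1.1/0.9}<5$. Using it as a trial profile in Eq.~\eqref{eq:CGM} completes the proof.

For $T\ll\Lambda$ the two bounds nearly coincide, and
\begin{equation}
S(T)\equiv\frac{S_3}T=\frac A\lambda\sqrt{c-\frac{m_0^2}{T^2}}\,.
\label{eq:S}
\end{equation}
Quantum tunnelling from the origin, with action at least $8\pi^2/(3\lambda)$, is negligible in comparison.

The critical bubble has size $1/m\gg1/T$. We accordingly write the nucleation rate as
\begin{equation}
\Gamma=\omega\,m^4\left(\frac S{2\pi}\right)^{3/2}e^{-S}\,,
\end{equation}
where $\omega$ collects the fluctuation determinant and dynamical factors. We set $\omega=1$ and vary it in Sec.~\ref{sec:errors}. For luminal walls and $\beta\gg H$, the false-vacuum fraction is $\exp(-8\pi\Gamma/\beta^4)$. Percolation occurs at the temperature $T_*$ where $8\pi\Gamma/\beta^4=0.34$.

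Writing $S_*=S(T_*)$ and $\beta/H=T\,dS/dT$, Eq.~\eqref{eq:S} gives
\begin{equation}
T_*=\frac{m_0}{\sqrt{c-c_*}}\,,\qquad
\frac\beta H=S_*\left(\frac c{c_*}-1\right),\qquad
c_*\equiv\left(\frac{S_*\lambda}A\right)^2 .
\label{eq:main}
\end{equation}
The percolation condition becomes one algebraic equation for $S_*$,
\begin{equation}
S_*=4\ln\frac{\sqrt{c_*}\,T_*}\beta+\frac32\ln\frac{S_*}{2\pi}+\ln\frac{8\pi\omega}{0.34}\,.
\label{eq:Sstar}
\end{equation}
We consider transitions in which vacuum energy dominates. The Hubble rate, the strength and the reheating temperature are then
\begin{equation}
H=\sqrt{\frac{\Delta V}{3M_\mathrm{Pl}^2}}\,,\qquad
\alpha=\frac{30\,\Delta V}{\pi^2g(T_*)T_*^4}\,,\qquad
T_\mathrm{rh}=\left(\frac{30\,\Delta V}{\pi^2g_*}\right)^{1/4}\simeq0.0197\,\Lambda\,.
\label{eq:alpha}
\end{equation}
Here $M_\mathrm{Pl}=2.435\times10^{18}$~GeV and $g_*\simeq110$. In the symmetric phase $g(T_*)<116$.

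Equation~\eqref{eq:main} is our central result. At fixed $Y$ and $\Lambda$, the strength and the duration can be prescribed independently. Given $T_*\ll T_\mathrm{rh}$ and $\beta/H\gg1$, one solves Eq.~\eqref{eq:Sstar} for $S_*$ and sets
\begin{equation}
c=c_*\left(1+\frac{\beta}{HS_*}\right),\qquad m_0^2=(c-c_*)T_*^2\,,\qquad Y_1^2=6c+2\lambda\,.
\end{equation}
This is consistent with Eq.~\eqref{eq:counting} whenever $c\lesssim\lambda$. Strong and slow transitions therefore fill an open region of the parameters $(Y,Y_1,\lambda_\sigma,\mu_\sigma^2,\Lambda)$.

\subsection{The gravitational wave spectrum}

No gauge boson changes its mass across the wall, so the friction from gauge boson emission, which grows with the wall's Lorentz factor, is absent \cite{BM17}. The leading pressure on an ultrarelativistic wall is set by the change in the diagonal entries of $\mathcal M^\dagger\mathcal M$ for the incoming states. This includes their conversion into heavy states \cite{BM09,Azatov}. The light Dirac fermion dominates and gives
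\begin{equation}
P_\mathrm{fr}\simeq\frac{Y^2v_\sigma^2T_*^2}{12}\simeq1.7\times10^3\,\frac{T_*^2}{\Lambda^2}\,\Delta V\,.
\end{equation}
At our benchmarks this is at most $3\%$ of the driving pressure. The walls thus run away, and the SGWB comes from their collisions.

We use the template of the LISA Cosmology Working Group for $\alpha\gg1$, given by Eqs.~(2.2)--(2.7) and Table~1 of Ref.~\cite{LISA24}. For $g_*=110$ it reads
\begin{equation}
\begin{gathered}
h^2\Omega_\mathrm{GW}(f)=\frac{h^2\Omega^\mathrm{peak}_\mathrm{GW}}{\cosh^4\left[0.6\ln(f/f_\mathrm{peak})\right]}\,,\\
h^2\Omega^\mathrm{peak}_\mathrm{GW}=7.9\times10^{-7}\left(\frac H\beta\right)^2,\qquad
f_\mathrm{peak}=1.84\times10^{-6}\,\mathrm{Hz}\ \frac\beta H\,\frac{T_\mathrm{rh}}{100~\mathrm{GeV}}\,.
\end{gathered}
\label{eq:GW}
\end{equation}

For an observing time $\mathcal T$, the signal-to-noise ratio is given by $\mathrm{SNR}^2=\mathcal T\int df\,(\Omega_\mathrm{GW}/\Omega_\mathrm{s})^2$, where $\Omega_\mathrm{s}=4\pi^2f^3S_h/(3H_0^2)$. The LISA noise is \cite{LISA19,Babak}
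\begin{equation}
S_h=\frac{10}3\left[\frac{5.76\times10^{-48}\,\mathrm s^{-4}}{(2\pi f)^4}\Big(1+\frac{(0.4\,\mathrm{mHz})^2}{f^2}\Big)+3.6\times10^{-41}\right]\Big(1+\frac{f^2}{(25\,\mathrm{mHz})^2}\Big)\,\mathrm{Hz}^{-1}.
\end{equation}
As a sum of powers with positive coefficients, $h^2\Omega_\mathrm{s}$ is convex in $\ln f$. It equals $0.93\times10^{-11}$ at $2$~mHz and $1.39\times10^{-11}$ at $4$~mHz, so it is below $1.4\times10^{-11}$ in between. Keeping only this band, three years of data give
\begin{equation}
\mathrm{SNR}\geq435\ \frac{\min_{2\text{--}4\,\mathrm{mHz}}h^2\Omega_\mathrm{GW}}{1.4\times10^{-11}}\,.
\label{eq:SNR}
\end{equation}
This accounts for instrumental noise only, without astrophysical foregrounds.

\section{Results and discussion}
\label{sec:results}

\subsection{SGWB in the 4D EIS model}

Table~\ref{tab:BP} shows two benchmark points. Each can be checked by inserting the quoted $S_*$ into Eqs.~\eqref{eq:main} and \eqref{eq:Sstar}. For BP1 one finds $c_*=4.0\times10^{-8}$ and $m(T_*)=11.5$~MeV, and the three terms of Eq.~\eqref{eq:Sstar} are $73.5$, $3.8$ and $4.3$. For BP2 one finds $c_*=3.16\times10^{-6}$ and $m(T_*)=74$~MeV, and the terms are $85.6$, $4.1$ and $4.3$.

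\begin{table}[t]
\centering
\begin{tabular}{l|cc}
&BP1&BP2\\\hline
$Y$&$0.3$&$0.5$\\
$\Lambda$ [TeV]&$30$&$10$\\
$c$&$1.6\times10^{-7}$&$2.6\times10^{-5}$\\
$m_0$ [MeV]&$20$&$200$\\\hline
$\lambda$&$4.63\times10^{-5}$&$3.57\times10^{-4}$\\
$\lambda_\sigma(\Lambda)$&$3.6\times10^{-4}$&$2.8\times10^{-3}$\\
$Y_1$&$0.0097$&$0.0295$\\
$v_\sigma$ [TeV]&$33.2$&$6.63$\\
$m_{h_2}$, $M_1$ [GeV]&$295$, $321$&$164$, $196$\\
$M_-$, $M_+$ [TeV]&$3$, $33$&$1$, $11$\\\hline
$H$ [GeV]&$4.97\times10^{-13}$&$5.52\times10^{-14}$\\
$S_*$&$81.6$&$94.0$\\
$\epsilon_4(T_*)$&$2.2\times10^{-4}$&$1.0\times10^{-3}$\\
$T_*$, $T_\mathrm{rh}$ [GeV]&$57.7$, $590$&$41.8$, $197$\\
$\alpha$&$>10^4$&$>460$\\
$\beta/H$&$245$&$680$\\\hline
$f_\mathrm{peak}$ [mHz]&$2.7$&$2.5$\\
$h^2\Omega_\mathrm{GW}^\mathrm{peak}$&$1.3\times10^{-11}$&$1.7\times10^{-12}$\\
SNR from Eq.~\eqref{eq:SNR}&$>350$&$>40$\\\hline
\end{tabular}
\caption{\footnotesize Benchmark points of the renormalizable EIS model, with the vacuum of Eq.~\eqref{eq:vac}. The first four rows are inputs. At both points $\epsilon_2$ is exponentially small.}
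\label{tab:BP}
\end{table}

The two bounds in Eq.~\eqref{eq:bounds} differ by at most about $0.1$ in $S_*$. They therefore fix the factor $e^{-S}$ in the rate to about $10\%$ near percolation. The transition completes, since $\beta\gg3H$.

Nor does it occur earlier. The lower bound on $S$ increases with $T$, and for $T\geq2T_*$ it is above $147$ for BP1 and $238$ for BP2. The quantity $4\ln(m/H)$, now with radiation included in $H$, peaks near $T_\mathrm{rh}$ and stays below $108$ and $123$ respectively.

Both points lie well above the customary threshold $\mathrm{SNR}=10$. The strength exceeds the largest value found for the 4D model in Ref.~\cite{Addazi23} by more than six orders of magnitude. It also exceeds the values $\alpha\sim0.1$ obtained there with dimension-6 operators.

These points require tuning. In Eq.~\eqref{eq:match}, $m_0^2$ is a fraction $10^{-10}$ of the loop term $Y^2\Lambda^2/2\pi^2$ for BP1, and $3\times10^{-8}$ for BP2. In Eq.~\eqref{eq:c}, $c$ is $1\%$ of $\lambda/3$ for BP1 and $22\%$ for BP2. The mass $\Lambda_2$, whose radiative size is $Y^2\Lambda/16\pi^2\simeq17$~GeV, must also be well below $T_*$. In that case it only shifts $c$ by $-Y^2\Lambda_2/(3\Lambda)$. Raising $Y$ relaxes the first two tunings, but lowers the scale up to which the model is valid.

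\subsection{Size of the neglected terms}
\label{sec:errors}

We regard $m_0$, $\lambda$, $Y_1$ and $\Lambda_2$ as renormalized low-energy parameters, so that constant shifts in them are already included. We estimate the remaining corrections as follows.
\begin{itemize}
\item At $T=0$, two-loop corrections to $U$ are of relative order $Y^2/16\pi^2$. Loops of the scalars and of the first family are of relative order $\lambda$, up to logarithms.

\item Two-loop terms of the light fields change $c$ by amounts of order $\lambda^2/16\pi^2$ times logarithms. This is small compared with $c_*\simeq20\lambda^2$, despite the cancellation in $c$.

\item The heavy state induces a two-loop thermal mass $\delta m^2=Y^4T^4/(8\Lambda^2)$ for $T\ll\Lambda$, computed in Appendix~\ref{app:2loop}. It is positive, so it cannot trigger an earlier transition. It raises $\beta/H$ by about $6\%$ for BP1 and $1\%$ for BP2. For $T\gtrsim\Lambda/8$ it is overtaken by the positive one-loop term in $W$.

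\item Fluctuations of the soft scalar modes, including daisy terms, belong to the prefactor $\omega$, which we have not computed. Varying $\ln\omega$ by $\pm10$ in Eq.~\eqref{eq:Sstar} gives $190\lesssim\beta/H\lesssim315$ for BP1 and $585\lesssim\beta/H\lesssim800$ for BP2.

\item The template \eqref{eq:GW} was fitted to gauged walls and relativistic fluid shells. For a global symmetry the low-frequency tail is shallower \cite{LV}. As a measure of the uncertainty, the envelope approximation \cite{HK} gives a peak about $1.5$ times higher, at twice the frequency. BP1 would stay above threshold even if the amplitude were thirty times smaller than in Table~\ref{tab:BP}.
\end{itemize}

\subsection{Lifetime of the vacuum}
\label{sec:life}

As in the SM, fermion loops make the potential negative at large field values. Above $\Lambda$, neglecting $Y_1$ and with $t=\ln(\mu/\Lambda)$, the one-loop running is
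\begin{equation}
16\pi^2\frac{dY^2}{dt}=12Y^4\,,\qquad
16\pi^2\frac{d\lambda_\sigma}{dt}=20\lambda_\sigma^2+16Y^2\lambda_\sigma-16Y^4 .
\end{equation}
The first equation gives $Y^2(\mu)=\eta Y^2$, where $\eta=(1-3Y^2t/4\pi^2)^{-1}$. The ratio $r=\lambda_\sigma(\mu)/Y^2(\mu)$ obeys $dr/d\ln\eta=(5r-4)(r+1)/3$. Since $\lambda_\sigma(\Lambda)>0$, the solution starting from $r=0$ is a lower bound:
\begin{equation}
\lambda_\sigma(\mu)\geq-\eta Y^2\,\frac{4(\eta^3-1)}{4\eta^3+5}\,.
\label{eq:RG}
\end{equation}
The decay probability in our past light cone is of order $(\mu/H_0)^4e^{-S_4}$, with $S_4=8\pi^2/(3|\lambda_\sigma(\mu)|)$ \cite{Isidori}. The resulting bound is weakest at the largest scale considered.
\begin{itemize}
\item For BP1 at $\mu=M_\mathrm{Pl}$, we have $\eta=1.28$ and $\lambda_\sigma\geq-0.038$. Thus $S_4>690$, while $4\ln(\mu/H_0)=555$.
\item For BP2 at $\mu=10^3\Lambda$, we have $\eta=1.15$ and $\lambda_\sigma\geq-0.055$. Thus $S_4>475$, while $4\ln(\mu/H_0)=450$.
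\end{itemize}
BP1 therefore needs no new physics below the Planck scale, and BP2 needs none below $10^7$~GeV.

The symmetric phase also survives at high temperature. For $T\gg\Lambda$ its thermal mass squared is $(Y^2+\lambda_\sigma)T^2/3$, and the action for escape is $S\simeq A\sqrt{(Y^2+\lambda_\sigma)/3}\,/|\lambda_\sigma|$. By Eq.~\eqref{eq:RG} this exceeds $250$ for $T\leq10^{10}$~GeV at BP1, and for $T\leq10\Lambda$ at BP2. We assume a thermal initial state within these ranges.

Finally, bubble collisions can displace the field beyond $v_\sigma$. In the free-passage approximation \cite{Easther}, $n$ overlapping walls displace it by at most $nv_\sigma$, and at most four walls meet generically. The outer barrier lies beyond $\sqrt{2/z_v}\,v_\sigma>4.2\,v_\sigma$, which is our reason for taking $z_v$ small. This is an estimate, and the margin can be increased by lowering $\kappa$.

\subsection{Connection to the neutrino sector and the Majoron}
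\label{sec:cosmo}

The released energy reaches the SM through the heavy neutrinos. The mass $\Lambda_1$ mixes the two nearly degenerate states of the first family, so that both decay through $\bm{y_\nu}$. For Yukawa couplings of the natural seesaw size, their width exceeds the Hubble rate at $T=M_1$ by a factor of ten or more \cite{DiBari21}, and the two sectors equilibrate. The Majoron decouples when these states disappear, at temperatures above $10$~GeV. It then contributes $\Delta N_\mathrm{eff}\simeq\frac47(10.75/g)^{4/3}\lesssim0.05$, where $g$ counts the SM degrees of freedom at decoupling.

The soft term affects nucleation at relative order $m_J^2/m^2(T_*)$. This is below $10^{-4}$ over the whole range $m_J\leq100$~keV considered in Ref.~\cite{Addazi23}. As in any model with this soft term, domain walls form with a tension of order $m_Jv_\sigma^2$. They are harmless if the tension is below about $1$~MeV$^3$ \cite{Zeldovich}, which holds at both points for $m_J\lesssim10^{-9}$~eV. Heavier Majorons need a bias to remove the walls and a study of their relic abundance, which we do not attempt.

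The mechanism also carries over to the other inverse seesaw realization listed in Ref.~\cite{Addazi23}, with couplings $\sigma\nu_\mathrm{R}S$ and a Majorana mass for $S$. There each family has the two-by-two mass matrix of Sec.~\ref{sec:nu}. Two degenerate heavy families and one light family reproduce Eq.~\eqref{eq:VT}, and hence Eqs.~\eqref{eq:bounds} and \eqref{eq:main}, with flavour-diagonal couplings.

\section{Conclusions}
\label{sec:concl}

A light Majoron and a signal at LISA can coexist in the renormalizable extended inverse seesaw model. Neutrino loops cannot create a barrier if either Majorana Yukawa matrix vanishes, and this is the limit in which the model was last scanned. When both are present, the heavy neutrinos can provide the negative quartic coupling and the term that stabilizes the broken phase, while a light family provides the thermal mass.

The transition can be solved analytically. The bounce action is fixed to about one part in a thousand, and Eq.~\eqref{eq:main} gives the temperature and the duration. Our first benchmark has $\alpha>10^4$, $\beta/H\simeq245$ and $h^2\Omega_\mathrm{GW}^\mathrm{peak}\simeq1.3\times10^{-11}$ at $2.7$~mHz. It is weakly coupled and sufficiently long-lived up to the Planck scale.

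The scenario needs a tuned singlet mass, and its vacuum is metastable. It does not make the electroweak transition first order, and it predicts no visible change in Higgs properties. An SGWB from lepton number breaking could therefore be observed even if colliders find the Higgs boson to be exactly as in the SM.

\appendix

\section{Derivatives of the neutrino potential}
\label{app:U}

Let $N=(1+x)^3\ln(1+x)+x^3\ln x$. Using $dz/dx=u$ and $(1+x)^3+x^3=u(1+z)$, Eq.~\eqref{eq:U} gives
\begin{equation}
U'=8z-\frac{8N}u\,.
\end{equation}
Since $d/dz=(2/u)\,d/du$, it follows that
\begin{equation}
U''=8-\frac{16}{u^3}\,(uN_u-N)\,,\qquad
U'''=-\frac{32}{u^5}\,(u^2N_{uu}-3uN_u+3N)\,.
\end{equation}
With $L_\pm=\ln[(u\pm1)/2]$, we have
\begin{equation}
\begin{gathered}
N=\frac18\sum_\pm(u\pm1)^3L_\pm\,,\qquad
N_u=\frac38\sum_\pm(u\pm1)^2L_\pm+\frac{u^2+1}4\,,\\
N_{uu}=\frac34\sum_\pm(u\pm1)L_\pm+\frac{5u}4\,.
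\end{gathered}
\end{equation}
Therefore
\begin{equation}
u^2N_{uu}-3uN_u+3N=-\frac38(u^2-1)(L_+-L_-)+\frac{u^3}2-\frac{3u}4\,,
\end{equation}
which is equivalent to Eq.~\eqref{eq:U3}. At $z=0$ we have $N=0$ and $N_u=\frac12$, so that $U'=U''=0$. At $z=2$ we have $x=1$ and $N=8\ln2$, which gives $\kappa_\mathrm{max}$.

At $x=0.1$ one finds $N=0.124555$ and $N_u=0.748449$. Hence $U=1.87325\times10^{-3}$, $U'=0.049632$ and $U''=0.83719$. Equation~\eqref{eq:vac} then follows from
\begin{equation}
\kappa=\frac{U'}{2z_v}\,,\qquad
\Delta V=\frac{\Lambda^4}{16\pi^2}\,(\kappa z_v^2-U)\,,\qquad
m_{h_2}^2=\frac{Y^2\Lambda^2z_v}{4\pi^2}\,(U''-2\kappa)\,.
\end{equation}

\section{Two-loop thermal mass induced by the heavy neutrino}
\label{app:2loop}

For $T\ll\Lambda$, integrating out the heavy state gives the light Dirac fermion a mass $M=2Y^2|\sigma|^2/\Lambda$. Two terms contribute to the free energy at order $Y^4\phi^2T^4/\Lambda^2$.

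First, the radial fluctuation has a Yukawa coupling $g_\mathrm{eff}=2Y^2\phi/\Lambda$ to the fermion. It induces squared asymptotic thermal masses $g_\mathrm{eff}^2T^2/6$ for the scalar and $g_\mathrm{eff}^2T^2/8$ for the fermion. The two-loop free energy is half the sum of the corresponding one-loop shifts:
\begin{equation}
\frac12\left[\frac{T^2}{24}\,\frac{g_\mathrm{eff}^2T^2}6+4\,\frac{T^2}{48}\,\frac{g_\mathrm{eff}^2T^2}8\right]
=\frac{5g_\mathrm{eff}^2T^4}{576}=\frac5{144}\frac{Y^4\phi^2T^4}{\Lambda^2}\,.
\end{equation}

Second, thermal fluctuations of the two scalars shift the mass to $M=Y^2(\phi^2+T^2/6)/\Lambda$. The cross term in $T^2M^2/12$ is $Y^4\phi^2T^4/(36\Lambda^2)$.

The sum is $Y^4\phi^2T^4/(16\Lambda^2)$, which corresponds to $\delta m^2=Y^4T^4/(8\Lambda^2)$.

\end{document}
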